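\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\cd}{{\bf CD}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short proof that interpolation fails\\ in the logic of constant domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mints, Olkhovikov and Urquhart that
constant domain intuitionistic logic lacks interpolation. The counterexample
is theirs, but a permutation of the domain replaces their back-and-forth
argument.
\end{abstract}

\section{Introduction}

Mints, Olkhovikov and Urquhart \cite{MOU} exhibited an implication that is
provable in the intuitionistic logic of constant domains, \cd, and has no
interpolant there. We prove their theorem, for the same implication, from two
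short lemmas about a single Kripke model.

The logic \cd\ extends intuitionistic predicate logic by the scheme
\[
(D)\qquad \forall x(A\vee B)\to(A\vee\forall xB)
\qquad (x\mbox{ not free in }A).
\]
Its semantics goes back to Grzegorczyk \cite{Grz}, and a completeness proof,
which we shall not need, is in \cite{Gor}. Proofs of interpolation were
published by Gabbay \cite{Gab} and L\'opez-Escobar \cite{LE} before the
property was refuted in \cite{MOU}. Subsequently Olkhovikov \cite{Olk} refuted
the Beth property, and Olkhovikov and Badia \cite{OB} showed that the
counterexample survives the addition of co-implication. In predicate G\"odel
logic, on the other hand, it has an interpolant \cite{BGG}.

The arguments of \cite{MOU,Olk,OB}, which are the only ones known to us, all
use {\em asimulations}. These are asymmetric back-and-forth relations between
states equipped with tuples of individuals. One proves that such relations
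preserve forcing, defines a relation between two particular models, and
verifies its extension conditions for implication and for each quantifier.

We need none of these steps. The new observation is that, in a suitable model,
a permutation of the domain will carry any state {\em below} any other, while
fixing any given finite set on which the two agree. Since forcing is
persistent, the truth of a sentence at a state then depends only on what the
state says about the individuals named in the sentence. This allows us to
discard most of the states without affecting forcing, by an induction in which
the quantifier steps are trivial.

Several ingredients are borrowed. Our states are the quasi-partitions of
\cite{MOU}, with the restriction on the middle block dropped. The
interpretations of all four predicate letters are also adapted from that paper.
A model made up of all quasi-partitions, with no base point, appears in
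\cite{OB}. Permutations fixing the parameters of a sentence are familiar from
symmetry arguments in set-theoretic forcing \cite{Coh}, and permutations and
finite variants of a state occur in Fine's counterexample for modal logic
\cite{Fine}. Lemma~\ref{variants} follows the pattern of the Tarski--Vaught
test for elementary substructures.

Section~\ref{smodel} fixes the semantics and Section~\ref{scounter} states the
counterexample. The two lemmas are proved in Section~\ref{sperm}, and the
theorem in Section~\ref{srefute}.

\section{Model theory}\label{smodel}

Formulas are built from predicate letters by means of
$\bot,\wedge,\vee,\to,\forall,\exists$, and $\neg A$ abbreviates $A\to\bot$.
By $L(P,Q)$ we mean the language whose only predicate letters are the unary
$P$ and $Q$.

A {\em G-model} consists of a non-empty quasi-ordered set $(W,\leq)$ of states,
a non-empty domain $D$, and a relation $\Vdash$ between states and atomic
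sentences such that $s\Vdash A$ and $s\leq t$ imply $t\Vdash A$. Here sentences
may contain elements of $D$ as {\em parameters}. No state forces $\bot$, and
forcing extends to compound sentences by the clauses
\[
\begin{array}{lcl}
s\Vdash B\wedge C&\Leftrightarrow& s\Vdash B\mbox{ and }s\Vdash C,\\
s\Vdash B\vee C&\Leftrightarrow& s\Vdash B\mbox{ or }s\Vdash C,\\
s\Vdash B\to C&\Leftrightarrow&
  \mbox{every $t\geq s$ that forces $B$ forces $C$},\\
s\Vdash\exists xB(x)&\Leftrightarrow& s\Vdash B(a)\mbox{ for some }a\in D,\\
s\Vdash\forall xB(x)&\Leftrightarrow& s\Vdash B(a)\mbox{ for all }a\in D.
\end{array}
\]
Only the clause for implication mentions a state other than $s$.

A sentence without parameters is {\em valid} if it is forced at all states of
all G-models. In \cite{MOU} a model is required to have a least state. This
gives the same valid sentences, because forcing at $s$ depends only on the
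states $t\geq s$. We use three standard facts.

\begin{description}
\item[Soundness.] Every sentence provable in \cd\ is valid.
\item[Persistence.] If $s\Vdash A$ and $s\leq t$, then $t\Vdash A$.
\item[Symmetry.] Let $\sigma$ be an automorphism of $(W,\leq)$ and $\pi$ a
permutation of $D$, and let $A^\pi$ result from $A$ by replacing each parameter
$a$ with $\pi(a)$. If
\[
\sigma(s)\Vdash A\ \Leftrightarrow\ s\Vdash A^\pi
\]
holds for all $s$ and all atomic $A$, then it holds for all $s$ and all $A$.
\end{description}
The last two are immediate from the forcing clauses. Symmetry just says that
isomorphisms of models preserve forcing.

\section{The Counterexample}\label{scounter}

The following sentences are due to Mints \cite{MOU}. In them $R$ is unary and
$S$ is a propositional letter.
\begin{align*}
\Gamma&=\forall x\exists y(Py\wedge(Qy\to Rx))\wedge\neg\forall xRx,\\
\Delta&=\forall x(Px\to(Qx\vee S))\to S.
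\end{align*}
An {\em interpolant} is a sentence $\Theta$ of $L(P,Q)$, without parameters,
such that $\Gamma\to\Theta$ and $\Theta\to\Delta$ are valid. By soundness, this
includes the case where they are provable in \cd. We first repeat the easy half
of the result of \cite{MOU}.

\begin{lemma}\label{provable}
The sentence $\Gamma\to\Delta$ is provable in \cd, and hence valid.
\end{lemma}

{\bf Proof.} Reasoning in \cd, assume $\Gamma$ and
$\forall x(Px\to(Qx\vee S))$. Given $x$, take $y$ with $Py$ and $Qy\to Rx$.
Then $Qy\vee S$, and so $S\vee Rx$. Thus $\forall x(S\vee Rx)$, and $(D)$ gives
$S\vee\forall xRx$. Since $\neg\forall xRx$, we obtain $S$. \qed

\section{Permutations}\label{sperm}

Let $\N=\{0,1,2,\dots\}$. In this section, all sentences belong to $L(P,Q)$ and
may have parameters from $\N$.

\begin{definition}
The G-model $\M$ has domain $\N$. Its states are the functions
$s:\N\to\{0,1,2\}$ that take each of the values $0$ and $2$ infinitely often.
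They are ordered pointwise, and
\[
s\Vdash Pa\ \Leftrightarrow\ s(a)\geq1,\qquad\quad
s\Vdash Qa\ \Leftrightarrow\ s(a)=2.
\]
For a state $u$, the G-model $\M_u$ is the restriction of $\M$ to the states
that differ from $u$ at only finitely many arguments. Its domain is still $\N$.
We write $\Vdash$ for forcing in $\M$, and $\Vdash_u$ for forcing in $\M_u$.
\end{definition}

\begin{lemma}\label{local}
If two states $s,t$ of $\M$ agree on the parameters of a sentence $A$, then
$s\Vdash A$ if and only if $t\Vdash A$.
\end{lemma}

{\bf Proof.} Let $X$ be the cofinite set of numbers that are not parameters of
$A$, and put
\[
Z=\{a\in X\mid s(a)=0\},\qquad T=\{a\in X\mid t(a)=2\}.
\]
By the definition of a state, the sets $Z$, $X\smallsetminus Z$, $T$ and
$X\smallsetminus T$ are all infinite. So there is a permutation $\pi$ of $\N$
that fixes each parameter of $A$, maps $X\smallsetminus T$ onto $Z$, and maps
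$T$ onto $X\smallsetminus Z$. Then
\[
s\circ\pi\leq t,
\]
because the left side is $0$ on $X\smallsetminus T$, the right side is $2$ on
$T$, and the two sides agree outside $X$.

The map $r\mapsto r\circ\pi$ is an automorphism of the ordered set of states,
and $r\circ\pi\Vdash B\Leftrightarrow r\Vdash B^\pi$ for atomic $B$. Suppose
that $s\Vdash A$. Since $A^\pi=A$, symmetry gives $s\circ\pi\Vdash A$, and
persistence gives $t\Vdash A$. For the converse, exchange $s$ and $t$. \qed

\begin{lemma}\label{variants}
For every state $s$ of $\M_u$ and every sentence $A$, we have $s\Vdash_u A$ if
and only if $s\Vdash A$.
\end{lemma}

{\bf Proof.} We use induction on $A$. The models have the same domain and agree
on atoms, so only the case $A=B\to C$ needs an argument. By the induction
hypothesis, it suffices to show that if some $t\geq s$ in $\M$ has $t\Vdash B$
and $t\not\Vdash C$, then some such $t$ lies in $\M_u$. Given $t$, let $t'$
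agree with $t$ on the parameters of $A$, and with $s$ elsewhere. Then
$t'\geq s$, and $t'$ is a state of $\M_u$ because it differs only finitely from
$s$. By Lemma~\ref{local}, $t'\Vdash B$ and $t'\not\Vdash C$. \qed

\section{Refuting interpolation}\label{srefute}

\begin{theorem}[Mints, Olkhovikov and Urquhart]
The sentence $\Gamma\to\Delta$ is valid and is provable in \cd, but it has no
interpolant.
\end{theorem}

{\bf Proof.} Validity and provability are given by Lemma~\ref{provable}.
Suppose that $\Theta$ is an interpolant, and consider the periodic states
\[
v=(0,1,2,0,1,2,\dots),\qquad w=(0,2,0,2,\dots).
\]
We shall interpret $R$ in $\M_v$ and $S$ in $\M$. This does not affect the
forcing of $\Theta$, which contains neither letter.

In $\M_v$, let $Ra$ be forced exactly where $Q(3a+1)$ is forced. For each $a$
we have $v(3a+1)=1$, and hence
\[
v\Vdash_v P(3a+1)\wedge(Q(3a+1)\to Ra).
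\]
Every state $s$ of $\M_v$ has $s(3a+1)=1$ for all but finitely many $a$, so no
state of $\M_v$ forces $\forall xRx$. Thus $v\Vdash_v\Gamma$, and therefore
$v\Vdash_v\Theta$. Lemma~\ref{variants} gives $v\Vdash\Theta$. As $\Theta$ has
no parameters, Lemma~\ref{local} gives $w\Vdash\Theta$.

In $\M$, let $S$ be forced exactly at the states strictly above $w$; these form
an upward closed set. Since $w$ omits the value $1$, it forces $Qa$ whenever it
forces $Pa$. Every other state $t\geq w$ forces $S$. Hence
$w\Vdash\forall x(Px\to(Qx\vee S))$. But $w\not\Vdash S$, so
$w\not\Vdash\Delta$. This contradicts the validity of $\Theta\to\Delta$. \qed

\medskip

The proof also yields the theorem of \cite{OB}. Add a co-implication $B\ll C$,
forced at $s$ when some $t\leq s$ forces $B$ but not $C$, and continue to allow
models without a least state. Persistence and symmetry still hold, and
therefore so does Lemma~\ref{local}. The new case of Lemma~\ref{variants} is
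the argument for implication with $\leq$ in place of $\geq$. The proof of the
theorem is unchanged, so $\Gamma\to\Delta$ has no interpolant in the larger
language either.

\end{document}
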